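\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\PGL}{\operatorname{PGL}}

\numberwithin{equation}{section}

\title{Cubic points on dynamical modular curves via double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P15, 37P35; Secondary 11G30, 14G05}
\keywords{Preperiodic portrait, dynamical modular curve, cubic point, double cover}

\begin{document}

\begin{abstract}
We give a short proof, which can be checked by hand, of the classification of the dynamical modular curves for quadratic polynomials that have infinitely many cubic points, and of the portraits that occur infinitely often over cubic fields. The classification is due to Doyle and Galarraga, except that their list of nineteen portraits must be enlarged by a twentieth.
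\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field, let $c \in K$, and let $f_c(z) := z^2 + c$. Up to an affine change of variable, these are all the quadratic polynomials over $K$. An element of $K$ is {\bf preperiodic} for $f_c$ if its forward orbit is finite. The preperiodic elements of $K$ are the vertices of a finite directed graph $G(f_c,K)$ with edges $z \to f_c(z)$; as usual, the fixed point at infinity is left out. We call any finite directed graph with all out-degrees equal to $1$ a {\bf portrait}. The uniform boundedness conjecture of Morton and Silverman \cite{MS} predicts that only finitely many portraits $G(f_c,K)$ arise from the fields $K$ of a given degree.

\subsection{Portraits that occur infinitely often}

Write $\bbQ^{(d)}$ for the set of algebraic numbers of degree at most $d$, and $\Gamma(d)$ for the set of portraits that are realized over fields of degree $d$ by infinitely many $c \in \bbQ^{(d)}$. Building on work of Poonen \cite{Poonen}, Faber \cite{Faber} found the seven members of $\Gamma(1)$. Doyle and Krumm \cite{DK} found the seventeen members of $\Gamma(2)$, and Doyle and Galarraga \cite{DG} treated $d=3$. Using their labels, which are decoded in Appendix~\ref{app:portraits}, let $\Gamma$ be the following set of twenty portraits:
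\begin{center}
$\emptyset$,\quad 4(1,1),\quad 4(2),\quad 6(1,1),\quad 6(2),\quad 6(3),\quad 8(1,1)a/b,\quad 8(2)a/b,\quad 8(3),\quad 8(4),\\
8(2,1,1),\quad 10(1,1)a,\quad 10(2,1,1)a/b,\quad 10(3,1,1),\quad 10(3,2),\quad 12(3,3),\quad 12(3,2)b.
\end{center}

\begin{thm}\label{thm:dynamical}
The following conditions on a portrait $\calP$ are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item For infinitely many $c \in \bbQ^{(3)}$, there is a cubic field $K \ni c$ with $G(f_c,K) \cong \calP$.
\item Up to isomorphism, $\calP \in \Gamma$.
\end{enumerate}
\end{thm}

This is deduced from a statement about the dynamical modular curves $X_1(\calP)$, whose definition is recalled in Section~\ref{sec:DMCs}.

\begin{thm}\label{thm:curves}
Let $\calP$ be a generic quadratic portrait. If $\calP \in \Gamma$, then $X_1(\calP)$ has infinitely many cubic points. Otherwise it has only finitely many points of degree at most $3$.
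\end{thm}

\subsection{The twentieth portrait}

These are the main results \cite[Theorems 1.4 and 1.5]{DG}, with one change. The list given there omits 12(3,2)b, and \emph{the two statements are false as printed}. For every other portrait our conclusions agree with theirs.

The portrait 12(3,2)b is generated by a point of period $3$ and a point that reaches the $2$-cycle in exactly two steps. For example, if $c = -37/16$, then
\[
\tfrac54 \longmapsto -\tfrac34 \longmapsto -\tfrac74 \longmapsto \tfrac34 \longmapsto -\tfrac74,
\]
while $\theta/4$ has period $3$ when $\theta^3 - \theta^2 - 57\theta + 121 = 0$. We show in Lemma~\ref{lem:three} that this example comes from a point of infinite order on an elliptic curve of which $X_1(\mathrm{12(3,2)b})$ is a triple cover. The error in \cite{DG} lies in Table~2, which records that the Jacobian of this curve has no elliptic factor.

\subsection{Remarks on the method}

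The proof in \cite{DG} treats some thirty curves individually and relies on Magma for models, genera, zeta functions, Riemann--Roch spaces, and isogeny decompositions. We replace most of this by one observation. Making the smallest possible addition to a portrait usually amounts to adjoining a square root, so it gives a double cover $X \to Y$. In the cases that matter, the covering involution has so many fixed points that it must act by a reflection on the target of any map of degree at most $3$ from $X$ to an elliptic curve of positive rank (Proposition~\ref{prop:key}). This is impossible with more than twelve fixed points. With twelve, it forces the divisor of cusps of $Y$ to be divisible by $2$ in the class group, a condition that does not involve $X$. With eight, it restricts the Galois action on the branch points. Cycles of length at least $5$ are handled separately, without models or reduction modulo primes.

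The calculations that remain are a few polynomial identities, one table of square roots, and the factorizations of three sextics modulo small primes. Besides general theorems, we quote some facts about curves of small genus from \cite{Cremona, Morton92, Morton98, Poonen}. No result of \cite{DG} or \cite{DK} is assumed.

Several ideas are borrowed. As in \cite{DG}, we start from the criterion of Kadets and Vogt and use the Castelnuovo--Severi inequality. The two curves of rank zero in Lemma~\ref{lem:three} appear in \cite{DG}, as does the function $x - f_c(x)$ for period $6$. Section~\ref{sec:realizations} follows \cite{DK, DG}, with an addition for the new portrait. Bounding the number of fixed points of $\sigma$ by the degree of $\psi - \psi\circ\sigma$ is classical. The fact that the degree is a quadratic form on maps to an elliptic curve has been applied to classical modular curves by Derickx and Orli\'c \cite{DO} and by Bars and Dalal \cite{BD}.

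\subsection*{Outline of the paper}

Section~\ref{sec:DMCs} describes the cusps and branch points of the curves $X_1(\calP)$, and Section~\ref{sec:tools} contains the result on double covers. The two halves of Theorem~\ref{thm:curves} are proved in Sections~\ref{sec:finite} and~\ref{sec:infinite}, and Theorem~\ref{thm:dynamical} in Section~\ref{sec:realizations}.

\section{Dynamical modular curves}\label{sec:DMCs}

Unless given by equations, curves are smooth, projective, and geometrically irreducible. Curves and maps are defined over $\bbQ$. We often write $f$ for $f_c$.

\subsection{Portraits and their curves}

The {\bf dynatomic polynomials} $\Phi_n(c,z)$ are defined by $f^n(z) - z = \prod_{k \mid n} \Phi_k(c,z)$. Thus $\Phi_1 = z^2 - z + c$ and $\Phi_2 = z^2 + z + c + 1$. Put $\nu(n) := \frac12\deg_z \Phi_n$. A portrait is {\bf generic quadratic}, or simply {\bf generic}, if every in-degree is $0$ or $2$, there are at most $2\nu(n)$ vertices of period $n$ for each $n$, and the number of fixed points is $0$ or $2$.

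For such a portrait $\calP$, consider the tuples $(c,(x_v)_{v \in \calP})$ in which the $x_v$ are distinct and $f_c(x_v) = x_w$ for each edge $v \to w$. They form a geometrically irreducible curve \cite[Theorem 1.7]{Doyle}, whose smooth projective model is $X_1(\calP)$. Let $\delta(\calP)$ be the degree of $c : X_1(\calP) \to \bbP^1$. A proper inclusion $\calQ \subset \calP$ of generic portraits gives a forgetful map $X_1(\calP) \to X_1(\calQ)$ of degree at least $2$ \cite[Proposition 3.3]{Doyle}. The smallest generic portrait with an $n$-cycle gives the curve $X_1(n)$, which has the plane model $\Phi_n(c,x) = 0$ and the automorphism $\rho : (c,x) \mapsto (c,f(x))$ of order $n$.

Each periodic vertex $x$ of a generic portrait has a nonperiodic partner $-x$, which is the root of a binary tree of iterated preimages. Let $T_0$ be the tree with one vertex, obtain $T_{k+1}$ from $T_k$ by giving two preimages to a deepest leaf, and let $T_*$ be the complete binary tree with seven vertices. We denote a component by listing in brackets the subscripts of its trees, one for each vertex of the cycle. For instance, $[0][0]$ is the smallest generic portrait with fixed points, and $[000][10]$ is 12(3,2)b. The set $\Gamma$ consists of the seventeen generic portraits with $\delta \le 12$, together with $[*][0]$, $[000][000]$, and $[000][10]$.

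Put $c_1 := 1/4$, $c_2 := -3/4$, and $c_3 := -7/4$. A {\bf step} from $\calQ$ is a generic portrait $\calP$ obtained by giving two preimages to a leaf $v$ of $\calQ$, by adding $[0][0]$, or by adding $[00]$. Then $\bbQ(X_1(\calP)) = \bbQ(X_1(\calQ))(\sqrt h)$, where respectively
\begin{equation}\label{eq:h}
h = x_v - c, \qquad h = c_1 - c, \qquad h = c_2 - c.
\end{equation}
A generic portrait that properly contains $\calQ$, and has no further cycles of length at least $3$, contains a step from $\calQ$.

\subsection{Cusps and branch points}

The poles of $c$ are called {\bf cusps}. The expansions used in the next proof are standard; see \cite{Morton96, DP}.

\begin{lem}\label{lem:cusps}
Let $\calP \ne \emptyset$ be generic. Then $X_1(\calP)$ has $\delta(\calP)/2$ cusps, all rational. If $C$ is their sum, then $c$ has polar divisor $2C$ and each $x_v$ has polar divisor $C$. For $n \ge 2$, the function $x - f(x)$ on $X_1(n)$ has degree at most $2^{n-2}$.
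\end{lem}

\begin{proof}
Put $c = -q^{-2}$. The two inverse branches $z \mapsto \pm q^{-1}\sqrt{1 + q^2z}$ of $f$ are contractions of $q^{-1}\bbQ[[q]]$, with images in $\pm q^{-1} + \bbQ[[q]]$. Each composition of $n$ branches has a fixed point, so the $2^n$ roots of $f^n(z) - z$ correspond to the $2^n$ sequences of signs. Hence all preperiodic points lie in $\pm q^{-1} + \bbQ[[q]]$. The completion of the function field at each cusp is therefore $\bbQ((q))$, which gives the assertions about $X_1(\calP)$. Replacing $q$ by $-q$ reverses all signs and does not change the cusp. So each pole of $x - f(x)$ is simple and is represented by a sequence beginning with $+,-$.
\end{proof}

The sum $t$ of the points of an $n$-cycle satisfies
\begin{equation}\label{eq:trace}
t^2 + t + c + 2 = 0 \quad (n = 3), \qquad t^3 + (4c+3)t + 4 = 0 \quad (n = 4),
\end{equation}
with one root for each cycle; see \cite{Morton92, Morton98}. (By the expansions above, the coefficients have degree at most $1$ in $c$, so they can be checked at $c = 0$ and $c=-2$.) In particular, $\sqrt{c_n - c} \in \bbQ(X_1(n))$ for $n = 1,2,3$.

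\begin{lem}\label{lem:simple}
Let $\calQ \ne \emptyset$ be generic. Suppose that either
\begin{enumerate}[label=\rm(\alph*)]
\item $h = c_n - c$, where $n \le 3$ and $\calQ$ has no $n$-cycle, or
\item $h = x_v - c$, where $v$ is a deepest leaf of one of the trees of $\calQ$, and this tree is $T_k$ for an integer $k \ge 0$.
\end{enumerate}
Then $h$ has polar divisor $2C$ on $X_1(\calQ)$, and its $\delta(\calQ)$ zeros are simple.
\end{lem}

\begin{proof}
The poles are given by Lemma~\ref{lem:cusps}. Note that if $0$ is preperiodic for $f_{c_0}$, then $c_0$ and all preperiodic points of $f_{c_0}$ are algebraic integers.

(a) If a root of $\Phi_m(c_0,z)$ has exact period $j$, and either $j < m$ or the root is multiple, then its multiplier is a root of unity of order exactly $m/j$ \cite[Theorem 4.5]{Silverman}. A quadratic polynomial has at most one cycle whose multiplier is a root of unity, since every such cycle attracts a critical point \cite[\S 10]{Milnor}. So for each $c_0$, at most one of the polynomials $\Phi_m(c_0,z)$ is inseparable. For $c_0 = c_n$ it is $\Phi_n$, because $\sqrt{c_n - c} \in \bbQ(X_1(n))$. Also, no $x_w$ vanishes above $c_n$, as $c_n$ is not an integer. By the implicit function theorem, $c$ is unramified above $c_n$ on $X_1(\calQ)$.

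(b) Let $y$ be a zero of $h$, and put $c_0 = c(y)$. Then $0$ is preperiodic for $f_{c_0}$. The derivative of $f^m(z) - z$ is $-1$ modulo $2$, so the periodic coordinates are analytic functions of $c$ near $y$ and have distinct values at $y$. The orbit of $0$ under $f_{c_0}$ contains only one negative of a periodic point: this is $0$ if $0$ is periodic, and the last nonperiodic point otherwise. Hence every nonperiodic vertex whose coordinate vanishes at $y$ lies in the tree of $v$. It follows that $X_1(\calQ) \to X_1(\calQ_0)$ is unramified at $y$, where $\calQ_0$ is the smallest generic subportrait containing that tree.

We may therefore assume that $\calQ = \calQ_0$. The curve then has the plane model $\Phi_n(c,-f^k(x_v)) = 0$ for some $n$, and $\deg h = 2^{k+1}\nu(n)$. The polynomial
\[
M_{k,n}(c) := \Phi_n\big(c,-f_c^{k+1}(0)\big)
\]
has the same degree, and there is a zero of $h$ above each of its roots. So it is enough to show that $M_{k,n}$ is separable. For this we use the $2$-adic method of Gleason and of Epstein and Poonen \cite[Appendix]{Epstein}; see also \cite{HT}. Near a root $c_0$, the polynomial $M_{k,n}$ is a unit times
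\[
G := f(p) + f(b) = p^2 + b^2 + 2c,
\]
where $b(c) = f_c^k(0)$ and $p(c)$ is an analytically varying periodic point. Evaluate at $c_0$ and reduce modulo a prime above $2$. Differentiating $p = f^n(p)$ gives $p' \equiv 1$. We have $b' \equiv 1$ unless $k = 0$, in which case $b = 0$. Finally, $G(c_0) = 0$ gives $p \equiv b$. Thus $G'/2 = pp' + bb' + 1 \equiv 1$.
\end{proof}

\subsection{Curves of small genus}

We quote the following results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item {\rm(\cite{Bousch}, \cite[Theorem C]{Morton96})} The genus $g$ of $X_1(n)$ is given by
\[
2g - 2 = (n-3)\nu(n) - \sum_{k \mid n,\ k < n} k\,\nu(k)\,\varphi(n/k).
\]
In particular, $g = 0,0,0,2,14,34$ for $n = 1,\ldots,6$.
\item {\rm(\cite{Poonen}, \cite{Cremona})} The six curves $X_1(\calP)$ with $\delta(\calP) = 8$ are elliptic curves. The Mordell--Weil group has order $5$ for $[2][0]$ and $[20]$, and is cyclic of order $4$ for $[1][1]$, $[11]$, $[10][0][0]$, and $[00][1][0]$.
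\item {\rm(\cite{Morton98})} The curve $X_1(4)$ has the model $w^2 = s(s^2+1)(1+2s-s^2)$. Its rational points are $\infty$, $(0,0)$, and $(\pm1,\pm2)$.
\item {\rm(\cite{Morton92})} The curve $X_1([000][000])$ has genus $4$.
\end{enumerate}
\end{thm}

By Lemma~\ref{lem:simple} and the Riemann--Hurwitz formula, $X_1(\calP) \cong \bbP^1$ when $\delta(\calP) \le 6$, and $X_1(\calP)$ has genus $2$ when $\delta(\calP) = 12$.

There are three generic portraits $\calR$ with $\delta(\calR) = 4$. For each, let $E_\calR$ be the double cover of $X_1(\calR)$ obtained by adjoining $\sqrt{c_3 - c}$. It has four branch points, hence genus $1$. By \eqref{eq:trace} there is a map $X_1([000]\calR) \to E_\calR$ of degree $3$, and the images of the cusps are rational points of $E_\calR$.

\begin{lem}\label{lem:three}
The set $E_\calR(\bbQ)$ is finite for $\calR = [00][0][0]$ and $\calR = [1][0]$, and infinite for $\calR = [10]$.
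\end{lem}

\begin{proof}
In the first case, a rational point with $c \ne \infty$ would make $c_3 - c$, $c_2 - c$, $c_1 - c$ three rational squares with common difference $1$. This contradicts Fermat's theorem that $1$ is not a congruent number.

In the other two cases, let $x$ be the periodic vertex carrying $T_1$, let $f(a) = -x$, and let $s^2 = -7-4c$. For $\calR = [1][0]$ we have $c = x - x^2$, so $E_\calR$ is given by $a^2 = x^2 - 2x$ and $s^2 = 4x^2 - 4x - 7$. The functions $V = x/(x-2)$ and $W = 2as/(x-2)^2$ satisfy
\[
W^2 = V(V^2 + 22V - 7).
\]
This curve is $2$-isogenous to $W^2 = V(V^2 - 11V + 32)$, which is the curve 14A4 of \cite{Cremona} and has rank $0$.

For $\calR = [10]$ we have $c = -x^2 - x - 1$, so $E_\calR$ is given by $a^2 = x^2 + 1$ and $s^2 = (2x+3)(2x-1)$. The functions $V = 5(2x+3)/(2x-1)$ and $W = 40as/(2x-1)^2$ satisfy
\[
W^2 = V(V^2 - 2V + 65).
\]
The point $(x,a,s) = (\frac34,\frac54,\frac32)$ maps to $(45,300)$. Since $300$ does not divide the discriminant $-2^8\cdot 65^2$ of the cubic, $(45,300)$ has infinite order by the Nagell--Lutz theorem. So the isogenous curve $E_\calR$ has positive rank.
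\end{proof}

\section{Tools for points of low degree}\label{sec:tools}

\subsection{Background}

Call a curve {\bf sparse} if it has finitely many points of degree at most $3$ over $\bbQ$. Any cover of a sparse curve is sparse. Together with Faltings's theorem, the work of Kadets and Vogt, which refines that of Abramovich and Harris \cite{AH}, gives the following criterion.

\begin{thm}[{\cite[Theorem 1.2]{KV}}]\label{thm:KV}
If $X$ has genus at least $5$ and is not sparse, then there is a map $\psi : X \to Z$ of degree $2$ or $3$, where $Z$ is $\bbP^1$ or an elliptic curve of positive rank.
\end{thm}

\begin{thm}[{Castelnuovo--Severi, \cite[Theorem 3.11.3]{Stichtenoth}}]\label{thm:CS}
If $\bbQ(X)$ is generated by two subfields of finite indices $d_1,d_2$ and genera $g_1,g_2$, then the genus of $X$ is at most $d_1g_1 + d_2g_2 + (d_1-1)(d_2-1)$.
\end{thm}

\subsection{Double covers with many branch points}

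\begin{prop}\label{prop:key}
Let $Y$ be a curve with $Y(\bbQ)$ finite and nonempty. Let $h \in \bbQ(Y)$ have polar divisor $2C$ and a set $B$ of $r$ zeros, all simple. Assume that $r \ge 12$, or that $r = 8$ and $Y$ has genus $1$. Suppose that the curve $X$ with function field $\bbQ(Y)(\sqrt h)$ is not sparse. Then there is a function $u \in \bbQ(Y)$ of degree $d \le 3$, with polar divisor $D$, such that $r \le 4d$ and the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item If $r = 4d$, then $C - 2D$ is the divisor of a function in $\bbQ(Y)$. If moreover $C$ is a pullback under $u$, then $h \in \bbQ(u)$, and the curve with function field $\bbQ(u,\sqrt h)$ has infinitely many rational points.
\item If $r = 8$ and $d = 3$, then $B$ has a Galois-stable partition into a pair and two triples.
\end{enumerate}
\end{prop}

\begin{proof}
The genus of $Y$ is positive, so that of $X$ is at least $1 + r/2 \ge 5$. Let $\psi : X \to Z$ be the map given by Theorem~\ref{thm:KV}, and let $d$ be its degree. The involution $\sigma$ of $X$ over $Y$ has $r$ fixed points. We have $\psi\sigma \ne \psi$, since otherwise $Y \cong Z$ would have infinitely many rational points. If $Z = \bbP^1$, choose its coordinate so that no fixed point of $\sigma$ is a pole of $\psi$. Then $\psi - \psi\sigma$ is a nonzero function of degree at most $6$ with at least $8$ zeros, which is absurd. So $Z$ is an elliptic curve.

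Give constant maps degree $0$. The degree of a map $\alpha : X \to Z$ is proportional to $\int_X \alpha^*\omega \wedge \overline{\alpha^*\omega}$, where $\omega$ is an invariant differential, and $\alpha^*\omega$ is additive in $\alpha$. Hence
\[
\deg(\psi + \psi\sigma) + \deg(\psi - \psi\sigma) = 4d \le 12.
\]
The map $\psi - \psi\sigma$ is nonzero and vanishes at the fixed points of $\sigma$, so its degree is at least $r$. Thus $r \le 4d$, and $\psi + \psi\sigma$ is constant if $r \ge 12$. It is also constant if $r = 8$, because it factors through $Y$, which has rank $0$ and so is not isogenous to $Z$.

Therefore $\psi\sigma = \iota\psi$ for an involution $\iota : P \mapsto P_0 - P$ of $Z$. Choose a model $w^2 = F(u)$ of $Z$, with $F$ a squarefree quartic, in which $\iota$ is $w \mapsto -w$. Regard $u$ and $w$ as functions on $X$. Then $\sigma$ fixes $u$ and negates $w$. So $u$ is a function of degree $d$ on $Y$, and
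\[
F(u) = h\gamma^2 \quad\text{for some } \gamma \in \bbQ(Y).
\]
In particular, $B$ is the set of points of odd multiplicity in the fibers of $u$ above the four roots of $F$.

If $r = 4d$, then the divisor of $F(u)$ is $B - 4D$, so that of $\gamma$ is $C - 2D$. If $C$ is a pullback under $u$, it follows that $\gamma \in \bbQ(u)$. Then $h \in \bbQ(u)$ and $\bbQ(u,\sqrt h) = \bbQ(Z)$. This proves (a). If $d = 3$, then each of the four fibers contains one or three points of $B$. For $r = 8$ the numbers must be $1,1,3,3$, which proves (b).
\end{proof}

\section{Curves with finitely many cubic points}\label{sec:finite}

We show that $X_1(\calP)$ is sparse for every generic $\calP \notin \Gamma$, arguing according to the length of the longest cycle of $\calP$. In each application of Proposition~\ref{prop:key}, $Y$ is a dynamical modular curve and $C$ is the sum of its cusps. The set $Y(\bbQ)$ contains the cusps, and it is finite by Faltings's theorem or Theorem~\ref{thm:known}(b).

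\subsection{Cycles of length at least $5$}

\begin{prop}\label{prop:five}
The curve $X_1(n)$ is sparse for $n \ge 5$.
\end{prop}

\begin{proof}
Let $g$ be its genus. We first check that $g > 2^{n-1} + 1$ for $n \ge 6$. For $n = 6$ we have $g = 34$. For $n \ge 7$, the sum $S$ of $\nu(k)$ over the proper divisors $k$ of $n$ satisfies $S < 2^{\lfloor n/2\rfloor} \le 2^{n-4}$, and $\nu(n) = 2^{n-1} - S$. So Theorem~\ref{thm:known}(a) gives
\[
2g - 2 \ge (n-3)2^{n-1} - (2n-3)S \ge (6n - 21)2^{n-4} > 2^n.
\]

Suppose that $X_1(n)$ is not sparse. By Theorem~\ref{thm:KV}, its function field has a subfield $L$ of index $2$ or $3$ and genus at most $1$. The functions $e = x - f(x)$ and $e\circ\rho$ have ratio $(e\circ\rho)/e = x + f(x)$, so they generate the function field. One of them therefore lies outside $L$, and it generates the function field over $L$ because the index is prime. Lemma~\ref{lem:cusps} and Theorem~\ref{thm:CS} give $g \le 3 + 2(2^{n-2} - 1) = 2^{n-1} + 1$. Hence $n = 5$ and $g = 14$.

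If $\rho^*L \ne L$, then Theorem~\ref{thm:CS} gives $g \le 10$. So $\rho$ acts on $L$, and it acts with order $5$ because the index is less than $5$. Since $5 \nmid 2g - 2$, the automorphism $\rho$ has a fixed point. But an automorphism of order $5$ of a genus-$1$ curve has no fixed point, and $\PGL_2(\bbQ)$ has no element of order $5$.
\end{proof}

\subsection{Cycles of length $4$}

\begin{prop}\label{prop:four}
If $\calP \notin \Gamma$ is generic and its longest cycle has length $4$, then $X_1(\calP)$ is sparse.
\end{prop}

\begin{proof}
Let $Y = X_1(4)$. We claim that $\bbQ(X_1(\calP))$ contains $\sqrt h$ for some $h \in \bbQ(Y)$ with polar divisor $2C$ and twelve simple zeros. If $\calP$ contains a step from $[0000]$ or a $3$-cycle, this follows from Lemma~\ref{lem:simple}, with $h$ as in \eqref{eq:h} or $h = c_3 - c$.

Otherwise $\calP$ has a second $4$-cycle. By \eqref{eq:trace}, the sums $t$ and $t'$ of the two cycles satisfy $(2t' + t)^2 = t^2 + 16/t$, and we take this function for $h$. It has the same polar divisor as $-4c = t^2 + 3 + 4/t$. The map $t : Y \to \bbP^1$ has degree $4$, so it is the quotient by $\rho$. Away from the cusps it can ramify only where $f^2(x) = x$. There either $x$ has period $2$ and $t = -2$, or $x$ is fixed with multiplier $2x = \pm i$ and $t = \pm 2i$. So $t$ is unramified where $t^3 = -16$, and the claim follows.

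If $X_1(\calP)$ were not sparse, Proposition~\ref{prop:key} would give a function in $\bbQ(Y)$ with divisor $C - 2D$. The six cusps are the six points in Theorem~\ref{thm:known}(c). The component of $Y(\bbR)$ above $0 \le s \le 1 + \sqrt2$ is a circle containing exactly three of them. The function would change sign an odd number of times around this circle, which is impossible.
\end{proof}

\subsection{Cycles of length $3$}

We use two standard descriptions on a curve of genus $2$, both compatible with the Galois action. The divisor classes of order $2$ correspond to the pairs of Weierstrass points. The theta characteristics correspond to the six Weierstrass points and to their ten partitions into two triples.

\begin{prop}\label{prop:three}
If $\calP \notin \Gamma$ is generic and its longest cycle has length $3$, then $X_1(\calP)$ is sparse.
\end{prop}

\begin{proof}
If $\calP$ has two $3$-cycles, it contains a step from $[000][000]$. Suppose that it has only one. If it contains $[000][10]$ or $[100]$, then it contains a step from that portrait. If not, it contains $[000]\calR$ with $\calR = [1][0]$ or $[00][0][0]$, and these are steps from $[000][0][0]$. So we may assume that $\calP$ is one of the steps just named, from a portrait $\calQ$. Suppose that $X_1(\calP)$ is not sparse. By Lemma~\ref{lem:simple}, Proposition~\ref{prop:key} applies to $Y = X_1(\calQ)$ with $r = \delta(\calQ)$.

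For $\calQ = [000][000]$ and $[000][10]$ we have $r = 18$ and $24$, contradicting $r \le 12$. In the other two cases $r = 12$, so $d = 3$ and $C \sim 2D$. In both, $Y$ has genus $2$, with hyperelliptic map $Y \to X_1(3)$.

\emph{The case $\calQ = [100]$.} The divisor $C$ is the pullback of the three cusps of $X_1(3)$, so $C \sim 3K_Y$. Thus $D - K_Y$ is a rational theta characteristic. The Weierstrass points correspond to the roots of
\[
M_{0,3}(c) = c^6 + 2c^5 + 2c^4 + 2c^3 + c^2 + 1 \equiv (c-1)(c^5 - c^3 + c^2 - c - 1) \pmod 3.
\]
The sextic has no rational root. The quintic has no root in $\bbF_3$ and is not divisible by $c^2 + 1$ or $c^2 \pm c - 1$, so it is irreducible. Hence the Galois group contains a $5$-cycle, which preserves no partition into two triples. So there is no rational theta characteristic, a contradiction.

\emph{The case $\calQ = [000][0][0]$.} The Weierstrass points correspond to the roots of
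\[
\Phi_3\big(\tfrac14, z + \tfrac12\big) = z^6 + 4z^5 + 8z^4 + 10z^3 + 9z^2 + 6z + 3 \equiv (z^3 + z + 1)^2 \pmod 2.
\]
This has no quadratic factor over $\bbQ$, so there is no rational divisor class of order $2$. The relation $C \sim 2D$ therefore determines the pencil $|D|$, and with it the field $\bbQ(u)$. Now $L := \bbQ(\sqrt{c_1 - c},\sqrt{c_3 - c})$ is a rational function field of index $3$ in $\bbQ(Y)$. It contains the coordinate of a fixed point, so $C$ is the pullback from $L$ of a divisor of degree $2$. Hence $\bbQ(u) = L$. By Proposition~\ref{prop:key}(a), the curve with function field $L(\sqrt h)$ has infinitely many rational points. This curve is $E_\calR$, contrary to Lemma~\ref{lem:three}.
\end{proof}

\subsection{Cycles of length at most $2$}

\begin{prop}\label{prop:two}
If $\calP \notin \Gamma$ is generic and has no cycle of length greater than $2$, then $X_1(\calP)$ is sparse.
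\end{prop}

\begin{proof}
The portrait $\calP$ is built from $\emptyset$ by at least four steps. Four steps lead to $[*][0]$ or to one of the ten portraits in the first column of Table~\ref{table:branch}. Every step from $[*][0]$ contains $[3][0]$, $[2][1]$, or $[00][2][0]$. So we may assume that $\calP$ is one of the ten. Regard it as a step from the portrait $\calQ$ in the second column, and let $B$ be the set of zeros of the function \eqref{eq:h} on the elliptic curve $Y = X_1(\calQ)$. Let $x$ be the periodic vertex of $\calQ$ carrying the nontrivial tree. The other coordinates on this tree are $\pm a$ and, if present, $\pm b$, where
\begin{equation}\label{eq:ab}
a^2 = -x - c, \qquad b^2 = a - c.
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
$\calP$ & $\calQ$ & Value of $c$ & Residue field contains\\
\hline\hline
$[3][0]$ & $[2][0]$ & root of $M_{2,1}$ & $c$, of degree $7$ unless $c = 0$\\ \hline
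$[30]$ & $[20]$ & root of $M_{2,2}$ & $c$, of degree $8$\\ \hline
$[2][1]$ & $[2][0]$ & $0$;\quad $-2$ & $\sqrt{\pm i}$;\quad $\sqrt{2 \pm \sqrt3}$\\ \hline
$[00][1][1]$ & $[00][1][0]$ & $0$;\quad $-2$ & $i$ and $\sqrt{-3}$;\quad $\sqrt3$ and $\sqrt5$\\ \hline
$[21]$ & $[20]$ & $\pm i$ & $\sqrt{1 \mp 2i}$\\ \hline
$[11][0][0]$ & $[10][0][0]$ & $\pm i$ & $\sqrt{1 \mp 2i}$\\ \hline
$[10][1][0]$ & $[00][1][0]$ & $\pm i$ & $\sqrt{1 \mp 4i}$\\ \hline
$[20][0][0]$ & $[20]$ & $1/4$ & $\sqrt{1 \pm 4i}$\\ \hline
$[00][2][0]$ & $[2][0]$ & $-3/4$ & $\sqrt{3 \pm 2\sqrt{-3}}$ or $\sqrt{3 \pm 2\sqrt5}$\\ \hline
$[*0]$ & $[20]$ & $-b^2/2$ & $b$, a root of \eqref{eq:octic}\\ \hline
\end{tabular}
\medskip
\caption{The branch points of $X_1(\calP) \to X_1(\calQ)$.}
\label{table:branch}
\end{table}

\emph{The branch points.} We check that $B$ consists of eight points and has no Galois-stable partition into a pair and two triples. In the first nine rows, $|B| = 8$ by Lemma~\ref{lem:simple}. Since $f^3(0) \equiv c^4 + c^2 + c$ modulo $2$, we have $M_{2,1} \equiv c^8$ and $M_{2,2} \equiv (c+1)^8$. The lowest term of $M_{2,1}$ is $2c$, and $M_{2,2}(-1) = 2$, so Eisenstein's criterion gives the first two rows.

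In the next five rows, $h = -x' - c$ for a periodic vertex $x'$. If $x'$ is fixed, then on $B$ we have $\Phi_1(c,-c) = c(c+2) = 0$, and the other fixed point is $1 + c$. If $x'$ has period $2$, then $\Phi_2(c,-c) = c^2 + 1 = 0$, and the other point of period $2$ is $c - 1$. In the eighth row $x = -\frac12 \pm i$, and in the ninth $x = \frac32$ or $-\frac12$. The entries in these seven rows now follow from \eqref{eq:ab} and from the square roots $\sqrt{1-4c}$ and $\sqrt{-3-4c}$ supplied by the cycles of $\calQ$. Each entry generates a quartic field. So in the first nine rows $B$ has no Galois-stable pair at all.

In the last row $h = -a-c$, so on $B$ we have $c = -a$, $x = a - a^2$, and $b^2 = 2a$. The equation $\Phi_2(c,x) = 0$ becomes $(a-1)(a^3 - a^2 - a - 1) = 0$, that is,
\begin{equation}\label{eq:octic}
(b^2 - 2)(b^6 - 2b^4 - 4b^2 - 8) = 0.
\end{equation}
This gives eight distinct zeros of $h$. The only Galois-stable pair is $b = \pm\sqrt2$, because $a$ is cubic at the other six points. Modulo $13$ the sextic is $(b-1)(b+1)(b^4 - b^2 - 5)$. The quartic is irreducible, since the discriminant and constant term of $T^2 - T - 5$ both equal the nonsquare $8$. So some Galois element acts on the six points as a $4$-cycle with two fixed points, and it preserves no partition into two triples.

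\emph{Conclusion.} Suppose that $X_1(\calP)$ is not sparse, and apply Proposition~\ref{prop:key} with $r = 8$. We have just excluded $d = 3$, so $d = 2$ and $C \sim 2D$. By Theorem~\ref{thm:known}(b), this relation has one solution in rational divisor classes if $\calQ$ is $[2][0]$ or $[20]$, and two if $\calQ$ is $[10][0][0]$ or $[00][1][0]$. These are also the numbers of subportraits $\calR$ from which $\calQ$ is a step. Each such $\calR$ gives a different solution, since $C$ is the pullback of the two cusps of $X_1(\calR) \cong \bbP^1$. Hence $\bbQ(u) = \bbQ(X_1(\calR))$ for one of them, and $h$ lies in this field by Proposition~\ref{prop:key}(a). The field contains no $x_v$ with $v \notin \calR$, so $h$ defines a step $\calR'$ from $\calR$. Proposition~\ref{prop:key}(a) now says that $X_1(\calR')$ has infinitely many rational points. As $\delta(\calR') = 8$, this contradicts Theorem~\ref{thm:known}(b).
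\end{proof}

\section{Curves with infinitely many cubic points}\label{sec:infinite}

\begin{prop}\label{prop:maps}
For each $\calP \in \Gamma$ there is a map $\psi : X_1(\calP) \to Z$ of degree $3$, where $Z$ is an elliptic curve of positive rank if $\calP = [000][10]$, and $Z = \bbP^1$ otherwise.
\end{prop}

\begin{proof}
If $\delta(\calP) \le 8$, the curve has genus at most $1$ and a rational point, so it has a function of degree $3$. If $\delta(\calP) = 12$, it has genus $2$ and six rational cusps. Three of these have distinct images under the hyperelliptic map, and by Riemann--Roch their sum moves in a pencil without base points (compare \cite[Lemma 2.1]{JKS}). For $[000][000]$ we use the forgetful map to $X_1(3) \cong \bbP^1$, and for $[000][10]$ the map to the curve $E_{[10]}$ of Lemma~\ref{lem:three}.

This leaves $[*][0]$. Take coordinates with $f(x) = x$, $f(a) = -x$, $f(y) = a$, and $f(z) = -a$. After eliminating $c$, the equations are
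\[
x^2 - a^2 = 2x, \qquad y^2 - z^2 = 2a, \qquad x^2 - y^2 = z^2 - a^2.
\]
The last one defines a quadric in $\bbP^3$ that is isomorphic to $\bbP^1 \times \bbP^1$ over $\bbQ$. On it, the cubic $a(x^2 - a^2) = x(y^2 - z^2)$ cuts out a divisor $S$ of type $(3,3)$. Only finitely many points of $S$ have $x(x^2 - a^2) = 0$, and every other point has exactly one coordinate vector satisfying all three equations. So the support of $S$ is birational to $X_1([*][0])$. This curve covers the elliptic curve $X_1([2][0])$, so $S$ is not a triple conic. Hence $S$ is reduced, and either projection to $\bbP^1$ has degree $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
For $\calP \notin \Gamma$, apply Propositions~\ref{prop:five}--\ref{prop:two}. For $\calP \in \Gamma$, take $\psi$ as above. If $Z = \bbP^1$, infinitely many fibers over $Z(\bbQ)$ are irreducible by Hilbert's theorem. If $\calP = [000][10]$, then $X_1(\calP)$ covers a curve of genus $2$ and so has finitely many rational points. A reducible fiber contains a rational point, so all but finitely many fibers over $Z(\bbQ)$ consist of cubic points.
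\end{proof}

\section{Realizing portraits over cubic fields}\label{sec:realizations}

We need the following bound of Morton and Silverman \cite{MS}.

\begin{prop}[{\cite[Corollary 2.26]{Silverman}}]\label{prop:periods}
Suppose that $c \in K$ is integral at two primes of $K$ with different residue characteristics and with norms $N_1$ and $N_2$. Then every periodic point of $f_c$ in $K$ has period at most $(N_1^2 - 1)(N_2^2 - 1)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:dynamical}]
The portrait $G(f_c,K)$ is generic unless $c = 1/4$ or $0$ is preperiodic. In the latter case $c$ is an algebraic integer whose conjugates have absolute value at most $2$. So only finitely many $c \in \bbQ^{(3)}$ are exceptional in this way. If (a) holds, it follows that $\calP$ is generic and $X_1(\calP)$ is not sparse. Thus $\calP \in \Gamma$ by Theorem~\ref{thm:curves}.

Conversely, let $\calP \in \Gamma$, and take $\psi : X_1(\calP) \to Z$ from Proposition~\ref{prop:maps}. The function $c$ satisfies a monic cubic equation over $\bbQ(Z)$. Choose $t_0 \in Z(\bbQ)$ at which the coefficients are finite, and two primes $p \ne \ell$ at which their values are integral. Let $\Sigma$ be the set of $t \in Z(\bbQ)$ at which the coefficients are integral at $p$ and $\ell$. It contains every rational point that is close enough to $t_0$ both $p$-adically and $\ell$-adically. If $Z = \bbP^1$, then $\Sigma$ contains an arithmetic progression. If $Z$ is elliptic, then $\Sigma$ is infinite, because an infinite subgroup of the compact group $Z(\bbQ_p) \times Z(\bbQ_\ell)$ has no isolated points. For $y \in \psi^{-1}(\Sigma)$, the number $c(y)$ is integral above $p$ and $\ell$. By Proposition~\ref{prop:periods}, the cycles of $G_y := G(f_{c(y)},\bbQ(y))$ then have length at most $N := (p\ell)^6$.

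Let $\calP_1,\ldots,\calP_m$ be the minimal generic portraits that properly contain $\calP$ and have no cycle longer than $N$. There are finitely many, since each is a step from $\calP$ or adds one component $[0\cdots0]$. We claim that infinitely many $y \in \psi^{-1}(\Sigma)$ are cubic and lift to no $\bbQ(y)$-rational point of any $X_1(\calP_i)$. If $Z = \bbP^1$, Hilbert's theorem gives infinitely many $t$ in the progression above which all the composites $X_1(\calP_i) \to X_1(\calP) \to \bbP^1$ have irreducible reduced fibers. The claim follows because the first map has degree at least $2$. If $\calP = [000][10]$, then all but finitely many $y$ are cubic. No $\calP_i$ lies in $\Gamma$, so every $X_1(\calP_i)$ is sparse, and the claim follows again.

For all but finitely many of these $y$, the portrait $G_y$ is generic and the coordinates of $y$ embed $\calP$ in it. If the embedding were not surjective, it would extend to some $\calP_i$, and $y$ would lift. So $G_y \cong \calP$. Since $c$ has finite fibers, we obtain infinitely many values $c(y)$.
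\end{proof}

\appendix

\section{Dictionary of portraits}\label{app:portraits}

The table translates the labels of \cite[Appendix A]{DG} for the members of $\Gamma$ into the notation of Section~\ref{sec:DMCs}.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|r||l|l|r|}
\hline
Label & Portrait & $\delta$ & Label & Portrait & $\delta$\\
\hline\hline
$\emptyset$ & $\emptyset$ & 1 & 8(2)b & $[20]$ & 8\\
4(1,1) & $[0][0]$ & 2 & 10(2,1,1)a & $[10][0][0]$ & 8\\
4(2) & $[00]$ & 2 & 10(2,1,1)b & $[00][1][0]$ & 8\\
6(1,1) & $[1][0]$ & 4 & 8(3) & $[100]$ & 12\\
6(2) & $[10]$ & 4 & 8(4) & $[0000]$ & 12\\
8(2,1,1) & $[00][0][0]$ & 4 & 10(3,1,1) & $[000][0][0]$ & 12\\
6(3) & $[000]$ & 6 & 10(3,2) & $[000][00]$ & 12\\
8(1,1)a & $[1][1]$ & 8 & 10(1,1)a & $[*][0]$ & 16\\
8(1,1)b & $[2][0]$ & 8 & 12(3,3) & $[000][000]$ & 18\\
8(2)a & $[11]$ & 8 & 12(3,2)b & $[000][10]$ & 24\\
\hline
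\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AH} D. Abramovich and J. Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. \textbf{78} (1991), 227--238.

\bibitem{BD} F. Bars and T. Dalal, \emph{Infinitely many cubic points on $X_0(N)/\langle w_d\rangle$ with $N$ square-free}, Ramanujan J. \textbf{67} (2025), article 72.

\bibitem{Bousch} T. Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e de Paris-Sud, 1992.

\bibitem{Cremona} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{DO} M. Derickx and P. Orli\'c, \emph{Modular curves $X_0(N)$ with infinitely many quartic points}, arXiv:2308.11694.

\bibitem{Doyle} J. R. Doyle, \emph{Dynamical modular curves for quadratic polynomial maps}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5655--5685.

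\bibitem{DG} J. R. Doyle and A. Galarraga, \emph{Cubic points on dynamical modular curves}, arXiv:2511.11491, version of November 2025.

\bibitem{DK} J. R. Doyle and D. Krumm, \emph{Quadratic points on dynamical modular curves}, arXiv:2301.00510.

\bibitem{DP} J. R. Doyle and B. Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

\bibitem{Epstein} A. Epstein, \emph{Integrality and rigidity for postcritically finite polynomials}, with an appendix by A. Epstein and B. Poonen, Bull. Lond. Math. Soc. \textbf{44} (2012), 39--46.

\bibitem{Faber} X. Faber, \emph{Benedetto's trick and existence of rational preperiodic structures for quadratic polynomials}, Proc. Amer. Math. Soc. \textbf{143} (2015), 685--694.

\bibitem{HT} B. Hutz and A. Towsley, \emph{Misiurewicz points for polynomial maps and transversality}, New York J. Math. \textbf{21} (2015), 297--319.

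\bibitem{JKS} D. Jeon, C. H. Kim, and A. Schweizer, \emph{On the torsion of elliptic curves over cubic number fields}, Acta Arith. \textbf{113} (2004), 291--301.

\bibitem{KV} B. Kadets and I. Vogt, \emph{Subspace configurations and low degree points on curves}, Adv. Math. \textbf{460} (2025); arXiv:2208.01067.

\bibitem{Milnor} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Morton92} P. Morton, \emph{Arithmetic properties of periodic points of quadratic maps}, Acta Arith. \textbf{62} (1992), 343--372.

\bibitem{Morton96} P. Morton, \emph{On certain algebraic curves related to polynomial maps}, Compositio Math. \textbf{103} (1996), 319--350.

\bibitem{Morton98} P. Morton, \emph{Arithmetic properties of periodic points of quadratic maps, II}, Acta Arith. \textbf{87} (1998), 89--102.

\bibitem{MS} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), 97--110.

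\bibitem{Poonen} B. Poonen, \emph{The classification of rational preperiodic points of quadratic polynomials over $\bbQ$: a refined conjecture}, Math. Z. \textbf{228} (1998), 11--29.

\bibitem{Silverman} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math., vol. 241, Springer, 2007.

\bibitem{Stichtenoth} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Grad. Texts in Math., vol. 254, Springer, 2009.

\end{thebibliography}

\end{document}
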